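\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{\Roman{assu}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\pc}{\mathcal{B}}
\newcommand{\arm}{\mathcal{A}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\sq}{\mathcal{T}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Pc}{\mathscr{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

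\title{A short construction of conformal measure ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camia, Conijn and Kiss proved that the large clusters and their normalized counting measures have a scaling limit in a class of critical planar models that includes site percolation on the triangular lattice and the FK-Ising model. We give a short proof under the same assumptions. The clusters are read off from the limiting loops by a winding number formula, and their measures are obtained as Minkowski contents by one second moment computation. The proof needs no multi-arm exponents and no previously constructed limit measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Synopsis}

This paper gives a simpler proof of the main results of \cite{CCK}. It rests on one observation. With high probability every large cluster contains, near each of its points, a small circuit around a square that carries some of its mass. We call such a square an \emph{anchor}. Anchors prevent clusters from merging or losing their mass in the limit. They also single out one cluster by an increasing event: away from an anchor, belonging to its cluster is the same as being connected to the anchor. The measure of one cluster can therefore be handled with one-arm events and positive association alone.

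\section{Introduction}

Camia and Newman \cite{CN09} proposed that each macroscopic cluster of a critical planar model should carry an area measure in the scaling limit. These measures were constructed in \cite{CCK}. That proof passes from loops to quad crossings and recognizes clusters as maximal complete subgraphs of a graph of small boxes. Its errors are controlled by several bulk and half-plane multi-arm estimates. The measures are assembled from the one-arm measures of Garban, Pete and Schramm \cite{GPS}, whose FK-Ising version is sketched following \cite{CGN}. Different clusters are separated by a four-arm estimate and an exponential tail bound, and positivity of the mass comes from \cite{BCKS,BC}.

Such measures have since been constructed directly from conformal loop ensembles \cite{MS} and identified as Minkowski contents \cite{MY}. The link with the percolation counting measure in \cite[Section 9]{DMMY} again starts from \cite{GPS}. A box-counting construction for CLE$_4$, through a different lattice model, appears in \cite{AHL}.

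Our proof uses none of these results, but it borrows several ideas. Comparing a lattice count with a mesoscopic count in $L^2$ is the strategy of \cite{GPS}. Decoupling at an open circuit goes back to Kesten \cite{K86}, and the monotone coupling in Lemma \ref{lem:coupling} is essentially that of Camia \cite{Cam}; see \cite{CF} for the FK-Ising model. Repeated trials above a lowest crossing are classical \cite{K82}, and local trials are used to control cluster volumes in \cite{BC}. Describing clusters by oriented loops and winding numbers is also standard \cite{CN06,Cam,MY}. What we add is the use of anchors, both to pass deterministically from loops to clusters and to isolate the measure of a cluster. We also replace the boundary arm estimates by an invariance argument.

\subsection{Definitions and main results}

We consider a site model on the triangular lattice or a bond model on the square lattice, with mesh $\eta$. The hexagons or edges that carry the randomness are called \emph{sites}, and are coloured red or blue. In the bond case blue paths are paths of the dual lattice. A \emph{cluster} is a red cluster, viewed as the compact set bounded by its interface loops. The collection of these loops is $L_\eta$.

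Let $\Lambda_r(z)$ be the closed $L^\infty$ ball and $B_r(z)$ the closed Euclidean disc of radius $r\ge0$ around $z$. We omit $z$ when it is $0$. We write $U\lra V$ if some cluster meets both $U$ and $V$, and set
\[
 \pi^\eta(a):=\PP_\eta(B_a\lra\partial\Lambda_1),\qquad
 \mu^\eta_{\cl}:=\frac{\eta^2}{\pi^\eta(0)}\sum_{x\in\cl}\delta_x ,
\]
where $0\le a\le1/2$. The letters $x,y$ always denote vertices. Let $\Cl^\eta_k(\delta)$ be the collection of clusters contained in $\Lambda_k$ with diameter at least $\delta$, and $\Ms^\eta_k(\delta)$ the collection of their measures.

Diameters, the Hausdorff distance $d_H$ and the Prokhorov distance $d_P$ refer to the $L^\infty$ norm. Two finite collections are compared by minimizing, over all bijections, the largest distance between matched members. This \emph{matching distance} is infinite if the cardinalities differ. Infinite collections are compared by the Hausdorff distance built on $d_H$ or $d_P$.

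Assumptions \ref{a1}--\ref{a4} below are in force throughout. In the theorems, the different meshes are coupled in any way such that $L_\eta$ converges in probability to its scaling limit $L_0$. In particular, all convergences hold in distribution, jointly with the loops.

\begin{thm}\label{thm:sets}
There is a collection $\Cl^0$ of compact sets, given by formula \eqref{eq:formula} as a measurable function of $L_0$, with the following properties. Let $\Cl^0_k$ consist of its members contained in $\Lambda_k$, and $\Cl^0_k(\delta)$ of those among them with diameter at least $\delta$. For all $k>\delta>0$, we have $\Cl^\eta_k(\delta)\to\Cl^0_k(\delta)$ in probability, in the matching distance, as $\eta\to0$. Almost surely $\Cl^0_k(\delta)\to\Cl^0_k$ as $\delta\to0$.
\end{thm}

Let $\kappa$ be the number of vertices per unit area at mesh $1$.

\begin{thm}\label{thm:meas}
The limit $\pi^0(\ve):=\lim_{\eta\to0}\pi^\eta(\ve)$ exists for $0<\ve\le1/2$. For each $\cl\in\Cl^0$ the limit
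\begin{equation}\label{eq:mink}
 \mu^0_\cl:=\lim_{\ve\to0}\frac{\kappa}{\pi^0(\ve)}\Leb|_{\cl+B_\ve}
\end{equation}
exists in probability and is a finite measure with support $\cl$. Let $\Ms^0$, $\Ms^0_k$, $\Ms^0_k(\delta)$ be the corresponding collections of measures. For all $k>\delta>0$, we have $\Ms^\eta_k(\delta)\to\Ms^0_k(\delta)$ in probability, with the same matching as for the clusters. Almost surely $\Ms^0_k(\delta)\to\Ms^0_k$ as $\delta\to0$.
\end{thm}

These contain Theorems 2.1 and 2.2 of \cite{CCK}. They also contain its full-plane Theorem 2.3, because $(\Cl^0,\Ms^0)$ is defined in the whole plane from the start and the laws for different $k$ are its restrictions. The next result is Theorem 2.4 there.

\begin{thm}\label{thm:cov}
There is $\alpha_1$ such that $\pi^0(\ve)=\ve^{\alpha_1+o(1)}$ as $\ve\to0$. For $f(z)=uz+t$ with $u\ne0$, the collection of pairs $(f(\cl),|u|^{2-\alpha_1}f_*\mu^0_\cl)$, $\cl\in\Cl^0$, has the same law as the collection of pairs $(\cl,\mu^0_\cl)$.
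\end{thm}

Finally, let $D$ be a Jordan domain with piecewise smooth boundary. Let $D^\eta$ be lattice domains whose boundaries converge to $\partial D$ as loops. A \emph{piece} is the closure of a component of the red part of $D^\eta$.

\begin{thm}\label{thm:domain}
There is a collection $\Pc^0_D$ of compact sets, measurable with respect to $L_0$, whose members carry finite measures given by \eqref{eq:mink}. Suppose that almost surely no member has diameter exactly $\delta>0$. Then the pieces of diameter at least $\delta$ and their normalized counting measures converge in probability, in the matching distance, to the members of diameter at least $\delta$ and their measures.
\end{thm}

\begin{rem}
This is the bounded domain version in \cite[Theorems 7.1 and 8.2]{CCK}. The condition on $\delta$ excludes at most countably many values. It is not stated there, but some exclusion is necessary: for $\overline D=\Lambda_1$ and $\delta=2$, whether a crossing piece is counted depends on the rounding of $D^\eta$. We do not revisit the applications in \cite[Section 3]{CCK}.
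\end{rem}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the assumptions and a one-arm bound, and Section \ref{sec:anchors} constructs anchors. The clusters are treated in Section \ref{sec:clusters}. Section \ref{sec:domain} treats pieces and is needed only for Theorem \ref{thm:domain}. The measures are constructed in Section \ref{sec:measures}, and Theorem \ref{thm:cov} is proved in Section \ref{sec:props}.

\section{Further notation and preliminaries}\label{sec:prelim}

Constants $c,C>0$ depend only on the model unless otherwise indicated. As usual, we identify discs, rectangles and annuli with their lattice approximations.

\subsection{Space of loops}

The loops of $L_\eta$ are drawn as disjoint Jordan curves, oriented with red on the left. Oriented loops are compared by the uniform spherical distance modulo increasing reparametrization, and closed sets of loops by the induced Hausdorff distance. From now on, ``loop'' means a nonconstant loop in $\CC$.

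Let $I(\ell)$ and $O(\ell)$ be the open sets of points off a loop $\ell$ at which its winding number is nonzero and zero, respectively. Call $\ell$ \emph{positive} if its winding number is positive somewhere. The positive loops of $L_\eta$ are exactly the outer boundaries of the clusters. If $\ell_\eta\to\ell$ and $z\notin\ell$, then $\ell_\eta$ eventually has the same winding number as $\ell$ on a fixed disc around $z$. Conversely, if all $\ell_\eta$ avoid a fixed disc around $z$, then $z\notin\ell$.

\subsection{Assumptions}

The law $\PP_\eta$ is the dilation by $\eta$ of a fixed translation invariant law.

\begin{assu}[Domain Markov property]\label{a1}
The conditional law of a finite set of sites, given the others, depends only on the boundary condition, that is, on the red connections between its boundary points through the outside.
\end{assu}

\begin{assu}[Strong FKG]\label{a2}
Given the colours of any set of sites, the remaining sites are positively associated, and their law is stochastically increasing in the given colours.
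\end{assu}

\begin{assu}[RSW]\label{a3}
For each colour, a rectangle of bounded aspect ratio with sides at least $C\eta$ is crossed by that colour in either direction with probability bounded below, uniformly in the colours outside it.
\end{assu}

\begin{assu}[Full scaling limit]\label{a4}
$L_\eta$ converges in law to a limit $L_0$ whose law is invariant under the maps $z\mapsto uz+t$, $u\neq0$.
\end{assu}

These are the assumptions of \cite[Section 4.3]{CCK}, except that we need only rectangles in \ref{a3} and only similarities in \ref{a4}. (The second RSW inequality there is to be read as the bound for blue crossings.) They hold for critical site percolation on the triangular lattice \cite{K82,CN06} and for the critical FK-Ising model \cite{G06,DHN,KS}.

\subsection{Consequences of RSW}

Circuits in dyadic annuli give a $\lambda\in(0,1)$ such that, for each colour,
\begin{equation}\label{eq:decay}
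 \PP_\eta\big(\text{a path of that colour joins $B_a(z)$ to $\partial B_r(z)$}\big)\le C\Big(\frac{a+\eta}{r}\Big)^{\lambda}.
\end{equation}
In particular, all clusters are bounded. We also use the following standard \emph{circuit property}, which follows from \ref{a1} and \ref{a2}. Given that a circuit $\gamma$ is red, its two sides are independent, and the inside dominates its law under any conditioning on sites that are not inside $\gamma$. The event that $\gamma$ is the outermost red circuit in an annulus does not depend on the inside of $\gamma$.

Let $\arm_a(x,r):=\{B_a(x)\lra\partial B_r(x)\}$, taken to be the sure event if $a\ge r$.

\begin{lemma}\label{lem:arm}
For $0\le a\le1/2$, $0<r\le1$ and small $\eta$,
\begin{gather}
 \pi^\eta(a)\ge c\,(a+\eta)^{1-\lambda},\label{eq:lower}\\
 \PP_\eta\big(\arm_a(x,r)\,\big|\,\text{sites outside }B_r(x)\big)\le C r^{\lambda-1}\pi^\eta(a).\label{eq:upper}
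\end{gather}
\end{lemma}

\begin{proof}
With probability at least $c$, there is a red horizontal crossing of $[-3,3]\times[0,1]$ and a blue one of $[-3,3]\times[2,3]$. An interface then runs between them and meets the imaginary axis. Hence, among $C/(a+\eta)$ fixed vertices near that axis, some $x$ has both $B_a(x)\lra\partial\Lambda_1(x)$ and a blue path from $B_{a+3\eta}(x)$ to $\partial B_1(x)$. The first event is increasing and the second is decreasing. So FKG and \eqref{eq:decay} give $c\le C(a+\eta)^{-1}\pi^\eta(a)(a+\eta)^\lambda$, which is \eqref{eq:lower}.

If $r\le10(a+\eta)$, then \eqref{eq:upper} follows from \eqref{eq:lower}, since its right side is at least $1$ for large $C$. Otherwise take $x=0$. Let $G$ be the event that the outermost red circuit in $B_r\setminus B_{r/2}$ exists and is joined to $\partial\Lambda_1$. By RSW, FKG and \eqref{eq:lower}, $\PP_\eta(G)\ge c\,\pi^\eta(r/2)\ge c\,r^{1-\lambda}$. Condition on $G$ and on this circuit. By the circuit property, the probability that $B_a$ is joined to the circuit is at least the left side of \eqref{eq:upper}. When this happens, $B_a\lra\partial\Lambda_1$.
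\end{proof}

Let $H_a(x,y):=\arm_a(x,r)\cap\arm_a(y,r)$ with $r=\min(1,|x-y|/3)$. Its probability is at most $C\pi^\eta(a)^2(r+\eta)^{2\lambda-2}$, by two applications of \eqref{eq:upper} if $r\ge10\eta$, and by \eqref{eq:lower} otherwise. Summing, we get for every $h>0$
\begin{equation}\label{eq:pairs}
 \eta^4\sum_{x,y\in\Lambda_k,\ |x-y|\le h}\PP_\eta(H_a(x,y))\le C(k)\,\pi^\eta(a)^2\,(h+\eta)^{2\lambda}.
\end{equation}

\subsection{Additional preliminaries}

We record two standard facts.

\begin{enumerate}[(F1)]
\item If a random countable subset of $\RR$ has a translation invariant law, then it almost surely misses any given number. The same holds for subsets of $(0,\infty)$ and dilations. This is Fubini's theorem.
\item In separable metric spaces, suppose that $X_\eta\to X$ in probability and $(X_\eta,Y_\eta)\to(X,F(X))$ in law, with $F$ measurable. Then $Y_\eta\to F(X)$ in probability. Indeed, $\EE[g(X)h(Y_\eta)]\to\EE[g(X)h(F(X))]$ for bounded continuous $g,h$, hence for bounded measurable $g$ by approximation in $L^1$. Taking $g=h\circ F$ shows that $h(Y_\eta)\to h(F(X))$ in $L^2$.
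\end{enumerate}

\section{Anchors of large clusters}\label{sec:anchors}

For $T=\Lambda_\rho(z)$ write $jT:=\Lambda_{j\rho}(z)$, and let $\sq_\rho:=\{\Lambda_\rho(z):z\in\rho\ZZ^2\}$. The constant $c_0$ below is fixed in Lemma \ref{lem:trial}.

\begin{definition}
A square $T$ of radius $\rho$ is an \emph{anchor} if a red circuit in $3T\setminus2T$ surrounds $2T$, and at least $c_0\rho^2\eta^{-2}\pi^\eta(0)$ vertices of $T$ are joined to $\partial(3T)$.
\end{definition}

The circuit and these vertices belong to one cluster $\cl$, and we say that $T$ anchors $\cl$. In that case
\begin{equation}\label{eq:anchor}
 \mu^\eta_\cl(T)\ge c_0\rho^2,\quad\text{and any other cluster meeting $2T$ lies in $3T$.}
\end{equation}
The same holds for pieces when $3T\subset D^\eta$. Let $\good(k,s,\rho)$ be the event that the following three statements hold.
\begin{enumerate}[(i)]
\item For all $z\in\Lambda_k$, every red path from $z$ to $\partial\Lambda_s(z)$ is joined inside $\Lambda_{2s}(z)$ to the circuit of an anchor $T\in\sq_\rho$ with $4T\subset\Lambda_{2s}(z)$.
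\item No cluster meets both $\Lambda_k$ and $\partial\Lambda_{1/\rho}$.
\item At most $1/\rho$ loops of diameter at least $2s$ meet $\Lambda_k$.
\end{enumerate}

\begin{prop}\label{prop:good}
For all $k,s>0$, $\lim_{\rho\to0}\liminf_{\eta\to0}\PP_\eta(\good(k,s,\rho))=1$.
\end{prop}

The proof consists of repeated trials. Let $E_T$ be the increasing event that $T$ is an anchor whose circuit is joined inside $6T$ to a red circuit in $6T\setminus5T$ surrounding $5T$.

\begin{lemma}\label{lem:trial}
There are $c_0,c_1>0$ such that, if $T$ has radius $\rho\le1/4$ and $\eta\le c_1\rho$, then $\PP_\eta(E_T\mid\text{all sites outside $6T$ are blue})\ge c_1$.
\end{lemma}

\begin{proof}
Let $N_T$ count the vertices of $T$ joined to $\partial(3T)$. Suppose first that $\rho=1/4$. Then $3T\subset\Lambda_1(x)$ for $x\in T$, so $\EE N_T\ge c\eta^{-2}\pi^\eta(0)$. By \eqref{eq:pairs}, $\EE N_T^2\le C\eta^{-4}\pi^\eta(0)^2$. The Paley--Zygmund inequality gives
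\[
 \PP_\eta\big(N_T\ge c_0\rho^2\eta^{-2}\pi^\eta(0)\big)\ge c .
\]
The same bound holds for $\rho<1/4$: dilate by $1/(4\rho)$ and use $\pi^{\eta/(4\rho)}(0)\ge\pi^\eta(0)$. By RSW and FKG, with $\PP_\eta$-probability at least $c$, the square $T$ is an anchor and is joined to $\partial(6T)$. Under the conditional law, a red circuit in $6T\setminus5T$ exists with probability at least $c$. Given the outermost one, the inside dominates $\PP_\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Statement (ii) is handled by \eqref{eq:decay}. There is a finite family of rectangles, depending only on $k$ and $s$, such that every path from a point $z\in\Lambda_k$ to $\partial\Lambda_s(z)$ crosses a member $R\subset\Lambda_{3s/2}(z)$ horizontally or vertically. Fix $R$ and a direction, say horizontal. Let $N$ be the number of red components of $R$ that cross it.

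Explore the components attached to the left side, one at a time, until $m$ crossing ones have been found. Blue sites separate the explored red sites from the unexplored sites of $R$. By \ref{a1} and \ref{a2}, the latter are therefore dominated by the law obtained by conditioning only on the outside of $R$ being red. By \ref{a3}, they contain a crossing with probability at most $1-c(R)$. Hence $\EE N\le C(R)$. Each component borders at most two interface arcs that cross $R$, so this handles (iii).

Each crossing component has a lowest crossing. The event $F_\gamma$ that a given lattice path $\gamma$ is the lowest crossing of its component depends only on the sites of $R$ on or below $\gamma$, and $\sum_\gamma\PP_\eta(F_\gamma)=\EE N$. Fix $\gamma$. It divides the infinite vertical strip through $R$ into an upper and a lower part. In this strip choose $n\ge c(R)/\rho$ vertical lines of the grid $\rho\ZZ^2$, at distance at least $20\rho$ from each other and from the sides. Along the $j$th line slide a square $T_j\in\sq_\rho$ down from infinity in steps of $\rho$, and stop just before $4T_j$ meets $\gamma$. Then $4T_j$ lies above $\gamma$, and $5T_j$ meets $\gamma$.

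Let $U_j$ be the set of sites of $6T_j$ above $\gamma$. Let $E_j$ be the increasing event, depending only on $U_j$, that $T_j$ is an anchor whose circuit is joined to $\gamma$ through $U_j$. Since $\gamma$ crosses the annulus $6T_j\setminus5T_j$, we have $E_{T_j}\subset E_j$.

Given any colours outside $U_j$ for which $\gamma$ is red, $E_j$ has probability at least $c_1$. Indeed, by \ref{a2} we may suppose that all sites outside $6T_j\cup\gamma$ are blue. As $\gamma$ is red, the sites of $6T_j$ below $\gamma$ then do not affect the boundary condition of $U_j$, so we may suppose that they are red. Now \ref{a2} and Lemma \ref{lem:trial} give the bound.

The sets $U_j$ are disjoint and do not affect $F_\gamma$. So the probability that, for some $\gamma$, $F_\gamma$ occurs and no $E_j$ does is at most $(1-c_1)^n\,\EE N$. This tends to $0$ with $\rho$. Since $R\cup6T_j\subset\Lambda_{2s}(z)$ for small $\rho$, this handles (i).
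\end{proof}

\section{Construction of the large clusters in the scaling limit}\label{sec:clusters}

For a positive loop $\ell\in L_0$ define
\begin{equation}\label{eq:formula}
 \cl(\ell):=\CC\setminus\Big(O(\ell)\ \cup\bigcup_{\ell'\in L_0:\ I(\ell)\cap O(\ell')\ne\emptyset}I(\ell')\Big),
\end{equation}
and let $\Cl^0$ be the collection of these sets. Thus we remove the exterior of $\ell$, and the interior of every loop that does not enclose all of $I(\ell)$.

Call a sequence of configurations with $\eta\to0$ \emph{regular} if $L_\eta\to L_0$ and, for all rational $k,s>0$, there is $\rho\in\{1,\frac12,\frac13,\dots\}$ such that $\good(k,s,\rho)$ holds for all small $\eta$. The indicators of these countably many events form a random point of a compact space. By Skorokhod's theorem, every sequence of meshes has a subsequence and a coupling in which $L_\eta$ and all these indicators converge almost surely. By Proposition \ref{prop:good}, the resulting sequence is almost surely regular. All our limits will be functions of $L_0$ that do not depend on the subsequence. By (F2), it therefore suffices to prove convergence in probability in this coupling, which we use from now on.

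Call a sequence of sets \emph{macroscopic} if they all meet one bounded set and their diameters are bounded below. Along a regular sequence, (ii) shows that macroscopic sequences of clusters or loops are uniformly bounded. By (iii), $L_0$ is locally finite: for any $s>0$, only finitely many of its loops of diameter at least $s$ meet a given bounded set. Together with (i), this gives two properties.
\begin{enumerate}[(R1)]
\item Every loop of $L_0$ is a limit of loops of $L_\eta$. Every macroscopic sequence of loops has a subsequence converging to a loop of $L_0$.
\item Suppose that macroscopic clusters $\cl_\eta$ converge to a set $K$, and let $U$ be an open set meeting $K$. Then there is $\rho$ such that, for all small $\eta$, some $T\in\sq_\rho$ with $4T\subset U$ anchors $\cl_\eta$.
\end{enumerate}

The following statement is deterministic.

\begin{prop}\label{prop:det}
Along a regular sequence, let $\cl_\eta$ be macroscopic clusters whose outer boundaries $\ell_\eta$ converge to $\ell\in L_0$. Then $\ell$ is positive and $\cl_\eta\to\cl(\ell)$. If $\cl'_\eta\ne\cl_\eta$ is another macroscopic sequence of clusters, then $\liminf d_H(\cl_\eta,\cl'_\eta)>0$.
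\end{prop}

\begin{proof}
We may pass to subsequences freely, so assume that $\cl_\eta\to K$. By (R2), we may also assume that two fixed squares $T_1,T_2$, with $3T_1$ and $3T_2$ disjoint, anchor every $\cl_\eta$. We can take them as small as we like. By \eqref{eq:anchor}, $\cl_\eta$ then meets $T_1$ while $\cl'_\eta$ misses $2T_1$, which proves the last claim. The loop $\ell_\eta$ winds once around every point of $T_1$ and $T_2$. So $\ell$ is positive, and the centres of both squares lie in $I(\ell)$. It remains to show that $K=\cl(\ell)$.

Let $z\notin\cl(\ell)$. If $z\in O(\ell)$, then a fixed disc around $z$ eventually lies in $O(\ell_\eta)$, so $z\notin K$. Otherwise $z\in I(\ell')$ for some $\ell'$ with $I(\ell)\cap O(\ell')\ne\emptyset$. Choose $\ell'_\eta\to\ell'$. Eventually $I(\ell'_\eta)$ contains a fixed disc around $z$ but does not contain $I(\ell_\eta)$. The interior of a lattice loop either contains $I(\ell_\eta)$ or is disjoint from $\cl_\eta$. So again $z\notin K$.

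Conversely, let $z\notin K$, so that a fixed disc around $z$ eventually misses $\cl_\eta$. If this disc lies in $O(\ell_\eta)$ along a subsequence, then $z\in O(\ell)$. Otherwise it lies in a hole $I(\ell'_\eta)$ of $\cl_\eta$. The hole is connected and avoids the circuits of both anchors, so it cannot meet both $T_1$ and $T_2$. Along a subsequence it misses, say, $T_1$, and by (R1) we may assume that $\ell'_\eta\to\ell'\in L_0$. Then $z\in I(\ell')$, and the centre of $T_1$ lies in $I(\ell)\cap O(\ell')$. In both cases $z\notin\cl(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Loops of $L_\eta$ that converge to a positive loop are eventually positive, hence are outer boundaries of clusters. So (R1) and Proposition \ref{prop:det} show the following. Every member of $\Cl^0$ is a limit of clusters. Every macroscopic sequence of clusters has a subsequence converging to a member of $\Cl^0$. Two sequences of distinct clusters cannot converge to the same member. Moreover, $\cl(\ell)$ contains $\ell$ and has the same diameter, so $\Cl^0$ is locally finite.

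Formula \eqref{eq:formula} commutes with dilations. By (F1), almost surely no member of $\Cl^0$ has diameter exactly $\delta$, and none has $\max_{z\in\cl}\|z\|_\infty=k$. Hence, for small $\eta$, sending each member of $\Cl^0_k(\delta)$ to the nearest cluster is a bijection onto $\Cl^\eta_k(\delta)$, and the matched distances tend to $0$.

Finally, an increasing family of subsets of a totally bounded metric space converges to its union in the Hausdorff distance. This gives the limit $\delta\to0$.
\end{proof}

By (F1), almost surely no member of $\Cl^0$ is at Euclidean distance exactly $\ve$ from $0$. So the same argument shows that
\begin{equation}\label{eq:pi0}
 \pi^\eta(\ve)\to\pi^0(\ve):=\PP(\text{some }\cl\in\Cl^0\text{ meets }B_\ve\text{ and }\partial\Lambda_1).
\end{equation}
This limit is positive by \eqref{eq:lower}.

\section{Scaling limit in a bounded domain}\label{sec:domain}

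We show that the same construction applies to pieces, with excursions treated as loops. Fix a countable dense subset $F$ of $\partial D$ that contains the corners, a point $o\in F$, and points $o_\eta\in\partial D^\eta$ that converge to $o$ and are not endpoints of excursions. By \eqref{eq:decay} and Fatou's lemma, almost surely no member of $\Cl^0$ and no loop of $L_0$ meets $F$. Parametrize the loops of $L_0$ without intervals of constancy.

\begin{lemma}\label{lem:exit}
Almost surely, if $\ell\in L_0$ and $\ell(t)\in\partial D$, then $t$ is a limit of times at which $\ell$ is outside $\overline D$.
\end{lemma}

\begin{proof}
Cover $\partial D$ minus its corners by countably many open sets, in each of which $D=\{v<g(u)\}$ for suitably rotated coordinates $(u,v)$ and a continuous $g:\RR\to\RR$. If the claim fails in such a set, then $0$ is a local maximum value of $v-g(u)$ along some loop. A continuous function has only countably many local maximum values, and $L_0$ has countably many loops. Apply (F1) to translations in the $v$ direction.
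\end{proof}

Let $L^D_\eta$ consist of the loops of $L_\eta$ inside $D^\eta$ and the excursions of the other loops in $D^\eta$, each closed up by the boundary arc that avoids $o_\eta$. Define $L^D_0$ in the same way. For $\eta>0$ these are Jordan curves with nested or disjoint interiors. The positive ones are the outer boundaries of the pieces that do not contain $o_\eta$. Within $D^\eta$, such a piece is the region enclosed by its outer boundary, minus holes that are interiors of other curves of $L^D_\eta$. For positive $\ell\in L^D_0$ set
\[
 \pc(\ell):=\overline{D\cap\cl(\ell)},
\]
where \eqref{eq:formula} is applied with $L^D_0$ in place of $L_0$. Let $\Pc^0_D$ be the collection of these sets.

\begin{proof}[Proof of Theorem \ref{thm:domain} for the sets]
Suppose that $\ell_\eta\to\ell\in L_0$ uniformly. A compact time interval that $\ell$ spends in $D$ is eventually spent by $\ell_\eta$ in $D^\eta$. At a time when $\ell$ is outside $\overline D$, $\ell_\eta$ is eventually outside $D^\eta$. By Lemma \ref{lem:exit}, the excursion intervals of $\ell$ are therefore exactly the nondegenerate limits of excursion intervals of $\ell_\eta$. The same lemma shows that a loop in $\overline D$ lies in $D$. The closing arcs converge because the limiting endpoints differ from $o$. Thus (R1) holds for $L^D_\eta$ and $L^D_0$, provided the size of a closed-up excursion is measured by the diameter of the excursion itself.

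Let macroscopic pieces $\pc_\eta$ converge to $K$. Then $K$ is a continuum contained in a member of $\Cl^0$, so it avoids $F$ and contains no arc of $\partial D$. Every neighbourhood of a point of $K$ contains a nondegenerate subcontinuum of $K$. Hence $K=\overline{K\cap D}$. By (i), property (R2) holds for $\pc_\eta$ with $U\subset D$. An excursion that bounds $\pc_\eta$ stays away from $o$, so if it is small then so is its closing arc. Thus (R1) applies to the outer boundary of $\pc_\eta$, and to any holes that contain a fixed disc.

The proof of Proposition \ref{prop:det} now applies word for word to points $z\in D$. It gives $K\cap D=\cl(\ell)\cap D$, hence $K=\pc(\ell)$, where $\ell$ is the limit of the outer boundaries. It also gives the separation of distinct pieces.

The members of $\Pc^0_D$ of diameter at least $\delta$ lie in finitely many members of $\Cl^0$, so they stay at a positive distance from $o$. They therefore come from loops or excursions whose diameters are bounded below, and there are finitely many of these. The bijection follows as in the proof of Theorem \ref{thm:sets}.
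\end{proof}

\section{Limits of counting measures of clusters}\label{sec:measures}

We treat clusters and pieces together. For clusters take $D=D^\eta=\CC$. For a square $T$, a bounded set $S$ and $a\ge0$, define
\[
 X^a_x:=\frac{\ind\{B_a(x)\lra T\text{ in }D^\eta\}}{\pi^\eta(a)},\qquad
 Y^a(S,T):=\eta^2\sum_{x\in S}X^a_x .
\]

\begin{lemma}\label{lem:L2}
If $S$ is at positive distance from $T$ and from $\CC\setminus D$, then
\[
 \lim_{\ve\to0}\limsup_{\eta\to0}\EE\big[(Y^0(S,T)-Y^\ve(S,T))^2\big]=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:meas} and \ref{thm:domain} given Lemma \ref{lem:L2}]
Enumerate $\Cl^0$, or $\Pc^0_D$, measurably. Let $\cl$ be its $j$th member and $\cl_\eta\to\cl$ the nearest cluster or piece. Set
\[
 \nu^a_\eta:=\frac{\eta^2}{\pi^\eta(a)}\sum_{x\in\cl_\eta+B_a}\delta_x,\qquad
 \nu^\ve_0:=\frac{\kappa}{\pi^0(\ve)}\Leb|_{\cl+B_\ve},
\]
so that $\nu^0_\eta=\mu^\eta_{\cl_\eta}$. The set of points at Euclidean distance exactly $\ve$ from a compact set has no Lebesgue density points, hence is null. With \eqref{eq:pi0}, this gives
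\begin{equation}\label{eq:meso}
 \nu^\ve_\eta\to\nu^\ve_0\quad\text{almost surely as $\eta\to0$, for each fixed $\ve$.}
\end{equation}
We claim that for every $t>0$
\begin{equation}\label{eq:approx}
 \lim_{\ve\to0}\limsup_{\eta\to0}\PP\big(d_P(\nu^0_\eta,\nu^\ve_\eta)>t\big)=0 .
\end{equation}

Up to an event of arbitrarily small probability, we may assume that $\cl\subset\Lambda_{k-1}$ and $\diam\cl>10s$, for deterministic $k$ and $s<\min(t,1)$. For small $\eta$, every vertex $x$ charged by $\nu^a_\eta$ then satisfies $\arm_a(x,s)$. By \eqref{eq:upper}, a thin enough neighbourhood of $\partial D$ has arbitrarily small expected mass, uniformly in $a$ as $\eta\to0$. Discard this neighbourhood, and partition the rest of $D\cap\Lambda_k$ into finitely many cells of diameter at most $s$. It suffices to show that $\nu^0_\eta(S)-\nu^\ve_\eta(S)$ tends to $0$ in probability, in the order of limits in \eqref{eq:approx}, for each cell $S$.

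The set $\cl$ has points of $D$ outside $\overline S$. By (R2), up to another event of arbitrarily small probability, there is a deterministic finite family of squares $T$, with $4T\subset D\setminus S$, one of which anchors $\cl_\eta$ for every small $\eta$. Let $a$ be smaller than all their radii. If $T$ anchors $\cl_\eta$ and $x\in S$, then $B_a(x)$ misses $3T$. So by \eqref{eq:anchor}, $B_a(x)$ meets $\cl_\eta$ if and only if $B_a(x)\lra T$ in $D^\eta$. That is,
\[
 \nu^a_\eta(S)=Y^a(S,T).
\]
Lemma \ref{lem:L2} and a union bound over the family prove \eqref{eq:approx}.

By \eqref{eq:meso} and \eqref{eq:approx}, $\nu^\ve_0$ is Cauchy in probability as $\ve\to0$. The metric $d_P$ on finite measures is complete, so $\nu^\ve_0$ has a limit $\mu^0_\cl$, which is a function of $L_0$. The same two statements give $\mu^\eta_{\cl_\eta}\to\mu^0_\cl$ in probability. Since $j$ was arbitrary and the matched collections are finite, the measures converge under the same matching as the sets.

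Clearly $\mu^0_\cl$ vanishes off $\cl$. Pass to a subsequence along which the measures converge almost surely. By (R2) and \eqref{eq:anchor}, every closed disc centred on $\cl$ has $\mu^\eta_{\cl_\eta}$-mass bounded below, hence positive $\mu^0_\cl$-mass. So the support is $\cl$. In particular, distinct clusters have distinct measures.

Finally, $H_0(x,y)$ occurs whenever $x$ and $y$ are in the same cluster. So \eqref{eq:pairs} and Fatou's lemma give
\[
 \EE\sum_{\cl\in\Cl^0_k}\mu^0_\cl(\CC)^2\le C(k).
\]
Thus almost surely only finitely many members of $\Ms^0_k$ have mass above any given positive level. Hence $\Ms^0_k$ is totally bounded for $d_P$, and $\Ms^0_k(\delta)\to\Ms^0_k$ as $\delta\to0$.
\end{proof}

It remains to prove Lemma \ref{lem:L2}. The input is that an arm seen from far away forgets the size of its source.

\begin{lemma}\label{lem:coupling}
Let $\eta\le\ve\le r/10$, and let $T,U,V$ be closed sets disjoint from the interior of $B_r(x)$. Let $Z$ be either $1$ or a positive multiple of $\ind\{U\lra V\}$, and suppose that $\EE[Z\mid\text{sites of }B_r(x)]\le M$. Then
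\[
 u_a:=\EE\big[Z\,\ind\{B_a(x)\lra T\}\,\big|\,\arm_a(x,r)\big]
\]
satisfies $|u_0-u_\ve|\le CM(\ve/r)^\lambda$. The same holds if all connections are restricted to a set containing $B_r(x)$.
\end{lemma}

\begin{proof}
Sample three configurations: $\xi$ with law $\PP_\eta$, and $\xi^a$ with law $\PP_\eta(\,\cdot\mid\arm_a(x,r))$ for $a=0,\ve$. Do so one site at a time, each from its conditional law given its own past, with a common uniform variable at each step. Since $\arm_a(x,r)$ is increasing, \ref{a2} shows inductively that a site red in $\xi$ is red in both $\xi^a$.

Choose the order as follows. Reveal $B_{2\ve}(x)$, and then explore the blue paths of $\xi$ that start from it. Stop if they reach $\partial B_{r/2}(x)$; by \eqref{eq:decay}, this has probability at most $C(\ve/r)^\lambda$. Otherwise the exploration ends by finding a circuit $\gamma$ around $B_\ve(x)$ that is red in all three configurations, with no site outside $\gamma$ revealed.

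In the second case, $\arm_a(x,r)$ is the intersection of the inside event $\{B_a(x)\lra\gamma\}$ and the outside event $\{\gamma\lra\partial B_r(x)\}$. The variable $Z$ depends only on the outside, since paths can be rerouted along $\gamma$. By the circuit property, the conditional mean of $Z\ind\{B_a(x)\lra T\}$ for $\xi^a$, given the exploration, is
\[
 \EE\big[Z\,\ind\{\gamma\lra T\}\,\big|\,\gamma\text{ is red},\ \gamma\lra\partial B_r(x)\big].
\]
This does not depend on $a$. In the first case both conditional means lie in $[0,M]$, because the revealed sites and $\arm_a(x,r)$ involve only $B_r(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Fix $r\le1/3$ smaller than half the distances from $S$ to $T$ and to $\CC\setminus D$. Expand the square as
\[
 \eta^4\sum_{x,y\in S}\EE\big[(X^0_x-X^\ve_x)(X^0_y-X^\ve_y)\big].
\]
For $|x-y|\le3r$, bound the product by $X^0_xX^0_y+X^\ve_xX^\ve_y$. The product $X^a_xX^a_y$ vanishes unless $H_a(x,y)$ occurs. By \eqref{eq:pairs}, these pairs contribute at most $C(S)(r+\eta)^{2\lambda}$.

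For $|x-y|>3r$, fix $b\in\{0,\ve\}$. By \eqref{eq:upper} at $y$, Lemma \ref{lem:coupling} applies to $Z=X^b_y$ with $M=Cr^{\lambda-1}\ge1$. With $u_a$ as in that lemma,
\[
 \EE[X^a_xX^b_y]=\frac{u_a}{v_a},\qquad v_a:=\PP_\eta\big(B_a(x)\lra\partial\Lambda_1(x)\,\big|\,\arm_a(x,r)\big).
\]
Here $u_a\le M$, and $v_a\ge1/M$ by \eqref{eq:upper}. Lemma \ref{lem:coupling} also applies to $v_a$, with $Z=1$ and target $\partial\Lambda_1(x)$. Therefore
\[
 \big|\EE[(X^0_x-X^\ve_x)X^b_y]\big|\le M|u_0-u_\ve|+M^3|v_0-v_\ve|\le CM^3(\ve/r)^\lambda .
\]
The whole sum is thus at most $C(S)(r+\eta)^{2\lambda}+C(S,r)\ve^\lambda$. Let $\eta\to0$, then $\ve\to0$, then $r\to0$.
\end{proof}

\section{Properties of the continuum clusters and their measures}\label{sec:props}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
The loop collection $f(L_0)$ has the law of $L_0$, and by \eqref{eq:formula} its clusters are the sets $f(\cl)$. A change of variables gives
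\[
 \frac{\kappa\Leb|_{f(\cl)+B_\ve}}{\pi^0(\ve)}
 =|u|^2\;\frac{\pi^0(\ve/|u|)}{\pi^0(\ve)}\;
 f_*\Big(\frac{\kappa\Leb|_{\cl+B_{\ve/|u|}}}{\pi^0(\ve/|u|)}\Big).
\]
By Theorem \ref{thm:meas}, the left side and the measure in parentheses converge in probability to finite nonzero measures. So the deterministic ratio $\pi^0(\ve/|u|)/\pi^0(\ve)$ has a limit $g(|u|)\in(0,\infty)$. The function $g$ is monotone and multiplicative, hence $g(r)=r^{-\alpha_1}$ for some $\alpha_1$. This gives $\pi^0(\ve)=\ve^{\alpha_1+o(1)}$ and $\mu^0_{f(\cl)}=|u|^{2-\alpha_1}f_*\mu^0_\cl$.
\end{proof}

\begin{rem}
Theorem 6.1 of \cite{CCK} restates the convergence of the clusters for couplings in which the quad-crossing configurations $\omega_\eta$ converge to $\omega_0$. To translate between the two encodings one needs the following fact: in such a coupling, for disjoint squares $U,V$, the indicator of $U\lra V$ converges in probability to a function of $\omega_0$. The authors of \cite{CCK} take this from \cite[Lemma 2.9]{GPS}. We do not reprove it, and nothing above uses it.

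Given this fact, our results transfer as follows. In any joint subsequential limit $(\omega_0,L_0)$, local finiteness shows that $\omega_0$ determines which pairs of points lie in a common member of $\Cl^0$. So it determines, for every $z$, the union $K(z)$ of the members containing $z$. By (R2) and \eqref{eq:anchor}, a nested sequence of shrinking anchors gives each member a point that lies in no other. Hence $\Cl^0$ consists of the minimal nonempty sets $K(z)$. Thus $\Cl^0$, and by \eqref{eq:mink} also $\Ms^0$, is a function of $\omega_0$, and (F2) gives convergence in probability in those couplings too.
\end{rem}

\end{document}
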